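# NNLL-accurate and positive-definite parton showers for incoming hadrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We formulate a parton shower for Drell–Yan production, Higgs production and deep-inelastic scattering that combines next-to-next-to-leading logarithmic (NNLL) accuracy for global event shapes with NLO accuracy and positive event weights. Showers with this logarithmic accuracy have so far been limited to final-state radiation. The main new element is a correction to the backward-evolution kernel, which depends on the parton distribution functions and which we obtain in closed form. We show that the soft corrections known for $e^+e^-$ collisions carry over to incoming legs, and that the construction is compatible with ESME matching. The NNLL terms hold at full colour for gluon fusion and at leading colour for quark legs. The derivation is analytic, and we test it against the known NNLL result for beam thrust. We do not present a numerical implementation.

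## 1 Introduction

The interpretation of Large Hadron Collider data rests on parton showers, whose logarithmic accuracy is one of the limits on its precision. Several showers with incoming hadrons now reach next-to-leading logarithmic (NLL) accuracy [2–4]. Ref. [1] matched the PanScales showers to next-to-leading order (NLO) for processes with two coloured legs, using a method, ESME, that produces no negative weights. It also showed that the matching controls event-shape terms $\alpha_s^nL^{2n-2}$, where $L$ is the logarithm of the observable.

The next goal is NNLL accuracy, i.e. control of all terms $\alpha_s^nL^{n-1}$ in the logarithm of a cumulative distribution. For global event shapes in $e^+e^-$ collisions this was achieved in Ref. [6], building on the double-soft corrections of Ref. [5], and it has recently been extended to a shower with local recoil [7]. To our knowledge it has not been achieved with incoming hadrons. There, higher logarithmic accuracy is available for a chosen variable, such as the resolution variable in Geneva [8] or the transverse momentum in the parton-branching approach [9]. NLO splitting functions have also been included in backward evolution [10], but we will see that they are only part of what is needed.

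The missing ingredient is the second-order rate of hard-collinear emission. For a final-state leg it is a number, obtained from triple-collinear calculations [11]. For an incoming leg it depends on the flavour, on the momentum fraction and on the parton distribution functions (PDFs). The main purpose of this paper is to determine it, and so to raise the positive-definite showers of Ref. [1] from NLL+NLO to NNLL+NLO accuracy for global event shapes.

Section 2 collects the published results that we rely on. In Section 3 we derive the initial-state correction and give the algorithm. We borrow two ideas there: that transverse-momentum resummation can fix the NNLL terms of another observable [12], and that its derivative can serve as an emission rate [13]. Section 4 demonstrates the NNLL accuracy, using the notion of drift from Ref. [6], and extends the result to deep-inelastic scattering (DIS). Section 5 contains analytic tests and we conclude in Section 6. Perturbative coefficients are listed in Appendix A.

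Throughout, neglected terms are estimated with the standard power counting of NNLL resummation [14, 15]. We do not attempt mathematical bounds on them.

## 2 Ingredients from existing showers and resummations

In this section we fix our notation, recall the shower, and write the NNLL resummation in a form that is easily compared with it.

### 2.1 Overview and notation

We consider the production of a $Z/\gamma^*$, $W$ or Higgs boson of mass $Q$ at a fixed Born point $\Phi_{\rm B}$. The incoming legs $n=1,2$ have flavours $c_n$, momentum fractions $x_n$ and Casimir $C_c$. An emission $k$ is described by $\ell=\ln(k_t/Q)$, its rapidity $y$ relative to the boson and its azimuth $\phi$, with $dk\equiv d\ell\,dy\,d\phi/2\pi$. We write formulas for $y>0$, and the other leg follows by reflection.

The coupling $a=\alpha_s(k_t)/2\pi$ satisfies $da/d\ln k_t^2=-\beta_0a^2+\dots$, and we use three-loop running. The PDFs are assumed to be positive, as in Ref. [1], and to obey
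$$
\frac{df}{d\ln\mu^2}=\big(aP^{(0)}+a^2P^{(1)}+\dots\big)\otimes f .
$$
Up to integrable functions of $z$, the diagonal kernels are [16]
$$
P^{(0)}_{cc}\simeq\frac{2C_c}{(1-z)_+}+\gamma_c^{(0)}\delta(1-z),\qquad
P^{(1)}_{cc}\simeq\frac{2C_cK_1}{(1-z)_+}+\gamma_c^{(1)}\delta(1-z). \tag{2.1}
$$
For any matrix of kernels $X$ we abbreviate
$$
\langle X\rangle\equiv\frac{\sum_{c'}(X_{cc'}\otimes f_{c'})(x,\mu)}{f_c(x,\mu)} .
$$

Our observables are continuously global and recursively infrared and collinear (rIRC) safe [14]. For one soft-collinear emission from leg $n$ they behave as
$$
V(k)=h_n(\phi)\,e^{\ell-\beta_n|y|},\qquad\beta_n\ge0 . \tag{2.2}
$$
Examples are the leading-jet and boson transverse momenta ($\beta=0$), beam thrust ($\beta=1$) and the Lund-tree shapes [17]. Let $\Sigma(v)$ be the cross section for $V<v=e^L$. We take $\alpha_s(Q)\to0$ at fixed $\alpha_sL$, so that $L$ counts as $1/a$ and the NNLL terms of $\ln\Sigma$ are of order $a$. Our claim for the parton shower (PS) will be
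$$
\ln\Sigma^{\rm PS}(v)-\ln\Sigma^{\rm NNLL}(v)=\mathcal O(a^2). \tag{2.3}
$$

It is useful to name the regions of the $(\ell,y)$ plane. The soft-collinear *plateau* has an area of order $L^2$. The *wide-angle strip*, $y=\mathcal O(1)$, and the *hard-collinear strips*, $\ell+|y|=\mathcal O(1)$, have lengths of order $L$. They meet in the *hard corner*, $\ell=\mathcal O(1)$. Finally we define
$$
\xi=\ell-\beta_n|y|-L .
$$
The line $\xi=0$ is the *boundary* of the vetoed region. It runs from $y=0$ to $y=Y_n\equiv-L/(1+\beta_n)$.

### 2.2 The PanGlobal shower

We use the transverse-momentum ordered PanGlobal shower ($\beta_{\rm PS}=0$), as specified in Appendix A of Ref. [1]. A dipole $\tilde p_i,\tilde p_j$ branches according to
$$
p_k=r_L(\alpha_k\tilde p_i+\beta_k\tilde p_j+k_\perp),\qquad
p_i=r_L(1\mp\alpha_k)\tilde p_i,\qquad
p_j=r_L(1\mp\beta_k)\tilde p_j, \tag{2.4}
$$
with the upper sign for an outgoing end. The ordering variable is $\kappa_t=|k_\perp|$, with $\kappa_t^2=2\alpha_k\beta_k\,\tilde p_i\cdot\tilde p_j$. The two ends share the emission probability through a function of $\bar\eta=\frac12\ln(\alpha_k\tilde s_i/\beta_k\tilde s_j)$, where $\tilde s_i=2\tilde p_i\cdot Q$ and $Q^\mu$ is the Born momentum of the boson.

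If either end is incoming, $r_L=1$. Otherwise $r_L^{-1}=1+2k_\perp\cdot Q/(\tilde s_i+\tilde s_j)$. All other final-state partons are left untouched. The boson takes the transverse recoil at fixed mass and rapidity, and the incoming momenta follow from momentum conservation.

For $k_t\ll Q$, the leading-order density of emissions from the Born state is $2a\,\omega\,dk$, with
$$
\omega=(1-z)\sum_{c'}p_{cc'}(z)\frac{f_{c'}(x/z,k_t)}{f_c(x,k_t)},\qquad z=\frac1{1+e^{\ell+y}}, \tag{2.5}
$$
and $p_{cc'}$ the unregularised splitting functions. On the plateau this density becomes $\rho_0=4C_ca$. From $dy=-dz/[z(1-z)]$ and Eq. (2.1),
$$
\int_0^\infty dy\,\omega=\langle P^{(0)}\rangle-\gamma_c^{(0)}-2C_c\,\ell+\mathcal O(e^\ell). \tag{2.6}
$$

The ESME counterterm of Ref. [1] is precisely $2a\,\omega\,\Theta(\ell<0)$. The associated Born weight $\bar B_C$ is the NLO cross section with a small upper cut on $k_t$, plus the integral of the counterterm above that cut.

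We also need the double-soft correction of Ref. [5], which is reviewed in Ref. [7]. It consists of an acceptance probability, applied with a finite overhead factor, and of flavour and colour swaps. It switches off when the new emission is far in rapidity from the existing partons. After summing over shower histories, it gives two soft partons from a hard dipole their exact tree-level density,
$$
\tfrac12\big[\rho_0^2+\tilde M^2(k_1,k_2)\big]\,dk_1\,dk_2 , \tag{2.7}
$$
where $\tilde M^2$ is the correlated part of the squared matrix element [18], summed over $gg$ and $q\bar q$.

Every dipole radiates soft gluons with colour factor $C_A/2$. For processes with quark legs we therefore set $C_F=C_A/2$ throughout. For gluon fusion we will not need a colour approximation.

### 2.3 NNLL resummation as a Poisson process

NNLL resummation organises radiation into independently emitted clusters of correlated partons. This structure was derived for general final-state observables in Ref. [15], and it has been applied to incoming hadrons in Refs. [12, 17, 19]. We take it as the definition of our target.

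Represent each cluster by a massless momentum with the cluster's transverse momentum and rapidity, and let $\rho(k)$ be the inclusive density of clusters. For a Poisson process $\Pi$ with this density, define
$$
\Sigma_{\rm P}[\rho]=\bar B_C\,\mathbb E_\rho\,\Theta\big(V(\Pi)<v\big),\qquad
U(k_1,\dots)=\frac{\mathbb E_\rho\,\Theta\big(V(\Pi\cup\{k_1,\dots\})<v\big)}{\mathbb E_\rho\,\Theta\big(V(\Pi)<v\big)} . \tag{2.8}
$$
At NNLL, one soft-collinear cluster may be resolved into two partons, which gives
$$
\Sigma^{\rm NNLL}=\Sigma_{\rm P}[\rho]\,(1+T),\qquad
T=\frac12\int dk_1dk_2\,\tilde M^2\,\big[U(k_1,k_2)-U(k_{12})\big]. \tag{2.9}
$$
Here $k_{12}$ is the massless representative of $k_1+k_2$, and $T$ is the usual correlated-emission correction. The running-coupling, wide-angle, hard-collinear and clustering corrections are all contained in $\Sigma_{\rm P}$. Initial-state emissions may be treated as independent because at most one hard-collinear emission is resolved at this order. Like the resummations on which it is based, Eq. (2.9) omits Glauber exchanges and multi-parton interactions.

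The density has the form
$$
\rho=\Big[2a\,\omega\,(1+aK_1+a^2K_2)+2a^2g(\ell+y)\Big]\Theta(\ell<0),\qquad
\int dw\,g(w)\equiv\mathcal B^{\rm res}_c(x,k_t), \tag{2.10}
$$
where $g$ is localised in the hard-collinear strip. There is no separate wide-angle term, since the soft cluster density is invariant under longitudinal boosts. The factor $\bar B_C$ in Eq. (2.8) is the correct normalisation for this treatment of the hard corner, by the definition recalled in Section 2.2.

We use rIRC safety through two standard properties. Firstly, $U(k_1,k_2)\to U(k_1+k_2)$ when one parton becomes much softer than, or collinear to, the other. Secondly,
$$
U(k)=\Theta(\xi<0)+U_{\rm loc}(k), \tag{2.11}
$$
where $U_{\rm loc}$ is localised around the boundary. The approach to each limit is exponential in the logarithmic variables. For observables with vector cancellations, such as the boson transverse momentum, Eq. (2.11) restricts us to the range of $v$ in which the NLL multiple-emission function converges [14].

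Now change $\rho$ by an amount $\delta\rho$ that is of order $a^3$ on the plateau and $a^2$ in the strips. The perturbation formula for Poisson processes [20] gives
$$
\ln\frac{\Sigma_{\rm P}[\rho+\delta\rho]}{\Sigma_{\rm P}[\rho]}
=\int dk\,\delta\rho\,(U-1)+\mathcal O(a^2)
=-\int_{\xi>0}dk\,\delta\rho+\mathcal O(a^2). \tag{2.12}
$$
In the second step, $U_{\rm loc}$ contributes $a^3L$ along the boundary and $a^2$ at its ends. Thus a second-order term in a strip matters only through its integral across the strip. In particular we need $\mathcal B_c^{\rm res}$, but not the function $g$.

## 3 An NNLL shower for colour-singlet production

### 3.1 The initial-state hard-collinear term

The density $\rho$ does not depend on the observable, so one observable is enough to determine $K_2$ and $\mathcal B_c^{\rm res}$. We choose the boson transverse momentum, for which $T=0$ because a cluster and its representative have the same $\vec k_t$.

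In impact-parameter space the Poisson average is $\exp[-\int dk\,\rho\,(1-J_0(bk_t))]$. With $b_0=2e^{-\gamma_E}$,
$$
\int_0^\infty\frac{du}{u}\,u^\epsilon J_0(u)=\frac{b_0^\epsilon}{\epsilon}\big[1+\mathcal O(\epsilon^3)\big].
$$
The difference between $1-J_0(bk_t)$ and $\Theta(k_t>b_0/b)$ therefore has vanishing zeroth and first moments in $\ell$. Since the second $\ell$-derivative of $\int dy\,\rho$ is of order $a^2$, we may replace one function by the other.

Comparing with the known transverse-momentum resummation [21, 22], and setting $k_t=b_0/b$, we have up to relative order $a^2$
$$
\bar B_C\exp\Big[-\!\int_{\ell'>\ell}\!dk'\rho\Big]
=\sigma_0H\,F_{c_1}(x_1,k_t)F_{c_2}(x_2,k_t)
\exp\Big[-\!\int_{k_t^2}^{Q^2}\!\frac{dq^2}{q^2}\Big(A\ln\frac{Q^2}{q^2}+B\Big)\Big]. \tag{3.1}
$$
Here $\sigma_0$ is the partonic Born cross section, $H$ is the hard factor at scale $Q$, and $F=f+a\,\mathsf C^{(1)}\otimes f$. In the hard scheme of Ref. [21],
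$$
A=2C_ca\,(1+aK_1+a^2K_2),\qquad
B=-2a\gamma_c^{(0)}-2a^2\big(\gamma_c^{(1)}-C_c\beta_0\zeta_2\big), \tag{3.2}
$$
with $K_2$ and $\mathsf C^{(1)}$ given in Appendix A. The terms of Eq. (3.1) that multiply $\ln Q^2/q^2$ identify this $K_2$ with the one in Eq. (2.10).

Next we take the logarithmic derivative of Eq. (3.1) with respect to $\ln k_t^2$. Each hard-collinear strip depends only on its own leg, and in the same way for both legs. The result therefore splits into one equation per leg,
$$
\frac12\int_0^\infty dy\,\rho=\frac{d\ln F_c}{d\ln k_t^2}-A\,\ell+\frac B2 . \tag{3.3}
$$
By Eqs. (2.6) and (2.10), the left-hand side is
$$
a(1+aK_1+a^2K_2)\big(\langle P^{(0)}\rangle-\gamma_c^{(0)}-2C_c\ell\big)+a^2\mathcal B_c^{\rm res}. \tag{3.4}
$$
On the right-hand side we use $\ln F_c=\ln f_c+a\langle\mathsf C^{(1)}\rangle+\mathcal O(a^2)$, so that
$$
\frac{d\ln F_c}{d\ln k_t^2}=a\langle P^{(0)}\rangle
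+a^2\Big[\langle P^{(1)}\rangle+\langle\mathsf C^{(1)}\!\otimes P^{(0)}\rangle-\langle\mathsf C^{(1)}\rangle\big(\langle P^{(0)}\rangle+\beta_0\big)\Big]+\mathcal O(a^3). \tag{3.5}
$$
The terms of order $a$ and those proportional to $\ell$ agree between the two sides. The remaining terms of order $a^2$ give
$$
\mathcal B_c^{\rm res}=\langle\hat P^{(1)}\rangle+\langle\mathsf C^{(1)}\!\otimes P^{(0)}\rangle-\langle\mathsf C^{(1)}\rangle\big(\langle P^{(0)}\rangle+\beta_0\big)+C_c\beta_0\zeta_2 , \tag{3.6}
$$
where
$$
\hat P^{(1)}_{cc'}=P^{(1)}_{cc'}-K_1P^{(0)}_{cc'}-\big(\gamma_c^{(1)}-K_1\gamma_c^{(0)}\big)\delta_{cc'}\delta(1-z).
$$
By Eq. (2.1), $\hat P^{(1)}$ is an ordinary function that is integrable at $z=1$.

The first term of Eq. (3.6) is what one would expect from NLO evolution. The terms with $\mathsf C^{(1)}$ have a different origin. NLO matching supplies the one-loop collinear coefficient function at the scale $Q$, whereas the resummation needs it at $Qv^{1/(1+\beta)}$. These terms carry it from one scale to the other, for any $\beta$.

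### 3.2 The algorithm

When a soft gluon branches, the shower map does not preserve the transverse momentum and rapidity of the resulting cluster. The mean displacements, $a\Delta_\ell$ and $a\Delta_y$, are the drifts of Ref. [6]. We define them in Section 4.3 and show there that they take the same values as in $e^+e^-$ collisions. For $C_A=3$ and $n_f=5$, the sum over colour channels in Table I of Ref. [6] gives $\Delta_\ell/2\pi\simeq-0.894$ and $\Delta_y/2\pi\simeq0.0856$.

For an incoming dipole end with flavour $c$ and momentum fraction $x$, we replace the shower's effective coupling by $a\mathcal K$, evaluated at $\kappa_t$, with
$$
\mathcal K=1+\tanh\Big\{a\Big[K_1+\Delta K_1(\bar\eta)+(1-z)\frac{\mathcal B_c(x,\kappa_t)}{\mathcal N_c(x,\kappa_t)}\Big]+a^2K_2^{\rm PS}\Big\}. \tag{3.7}
$$
The soft terms are those of Ref. [6],
$$
K_2^{\rm PS}=K_2-4\beta_0\Delta_\ell,\qquad\int_0^\infty d\bar\eta\,\Delta K_1(\bar\eta)=\Delta_y . \tag{3.8}
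$$
Any even, rapidly decreasing $\Delta K_1$ with this integral is suitable, for example $\Delta_y/\cosh^2\bar\eta$. The new term is
$$
\boxed{\;\mathcal B_c=\langle\hat P^{(1)}\rangle+\langle\mathsf C^{(1)}\!\otimes P^{(0)}\rangle-\langle\mathsf C^{(1)}\rangle\big(\langle P^{(0)}\rangle+\beta_0\big)+C_c\big[\beta_0\zeta_2-2\Delta_\ell-2\Delta_y\big]\;} \tag{3.9}
$$
Its normalisation, $\mathcal N_c=\langle(1-z)p\rangle>0$, equals $\int dy\,(1-z)\,\omega$. The hard-collinear term in Eq. (3.7) therefore adds $a^2\mathcal B_c$ to the rate per unit $\ln k_t^2$. For outgoing ends we use Eq. (3.7) with the final-state hard-collinear term of Ref. [6] in its place.

> **Algorithm 1** (NNLL+NLO showering)
>
> 1. Tabulate $\mathcal B_c/\mathcal N_c$ in $x$ and $\mu$ for each flavour.
> 2. Generate the Born event and the first emission with the two ESME streams of Ref. [1]. Leave $\bar B_C$ unchanged. Multiply *both* the real matrix element and the counterterm by $a\mathcal K$ in place of their coupling, taking $\mathcal K$ from the leg in whose hemisphere the emission lies.
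> 3. Continue with the PanGlobal shower, with coupling $a\mathcal K$ for each dipole end.
> 4. From the second emission onwards, apply the double-soft correction to gluon emissions and to final-state $g\to q\bar q$ splittings. In doing so, treat an incoming parton as a Wilson line along its direction.

Step 1 involves only standard one-dimensional convolutions and is carried out once per PDF set.

### 3.3 Positivity and NLO accuracy

The $\tanh$ in Eq. (3.7), a device also used for $\bar B_C$ in Ref. [1], ensures that $0<\mathcal K<2$ whatever the sign and size of $\mathcal B_c$. It alters the emission density only at order $a^4$. Every step of Algorithm 1 is then an acceptance or a choice made with a genuine probability, and no negative weight can arise.

To see what the matching does to the logarithms, we work out the exact distribution of the first emission. Let $\rho_R$ and $\rho_C$ be the real and counterterm densities of step 2, divided by the Born weight $B_0$. Let $S_X(\ell)=\exp(-\int_{\ell'>\ell}dk'\rho_X)$.

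Stream 1 leaves its loop at rate $\rho_C$ and accepts an emission at rate $\min(\rho_R,\rho_C)$. Stream 2 leaves its loop at rate $\rho_R$ and accepts an emission at rate $\max(\rho_R-\rho_C,0)$. Hence, leaving out the term with no emission above the cutoff,
$$
d\sigma=d\Phi_{\rm B}\,dk\,\Big[\bar B_C\min(\rho_R,\rho_C)\,S_C+B_0\max(\rho_R-\rho_C,0)\,S_R\Big]. \tag{3.10}
$$
Because the two densities contain the same $\mathcal K$, the counterterm remains local, and $\int dy\,|\rho_R-\rho_C|$ vanishes as a power of $k_t/Q$. This has two consequences.

Firstly, the total weight at a given Born point is
$$
\bar B_C+B_0\int dk\,(\rho_R-\rho_C)+\mathcal O(a^2B_0),
$$
and hard emissions have density $B_0\rho_R\,[1+\mathcal O(a)]$. Since $\mathcal K=1+\mathcal O(a)$, NLO accuracy is retained. It would be lost if $\mathcal K$ were applied to only one of the two densities.

Secondly, $S_R/S_C=1+\mathcal O(a)$ at all scales. An event with $V<v$ has a first emission with $k_t/Q$ bounded by a positive power of $v$. For such emissions, Eq. (3.10) equals $d\Phi_{\rm B}\,dk\,\bar B_C\,\rho_CS_C$ up to power corrections. We may therefore treat the matched sample as a unitary shower with weight $\bar B_C$ and first-emission density
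$$
\rho^{\rm PS}=2a\,\omega\,\mathcal K\,\Theta(\ell<0). \tag{3.11}
$$
The optional rescaling of the rejection probability in Ref. [1] changes this normalisation only at relative order $a^2$.

## 4 Demonstration of NNLL accuracy

We now compare the shower with Eq. (2.9). We first identify where it differs from a Poisson process, then evaluate that difference, and finally show that it is compensated by the drift terms in Eqs. (3.8) and (3.9).

### 4.1 Locality and crossing

Consider a dipole whose ends have rapidities $y_i\gg y_j$, with $y=\pm\infty$ for an incoming parton. The ordering implies that existing final-state partons have $p_t\gtrsim\kappa_t$.

The conditions $k_\perp\cdot\tilde p_i=k_\perp\cdot\tilde p_j=0$ give light-cone components $k_\perp^+=\mathcal O(\kappa_te^{y_j})$ and $k_\perp^-=\mathcal O(\kappa_te^{-y_i})$. For two outgoing ends, $\tilde s_i+\tilde s_j\ge Q(p_{t,i}e^{y_i}+p_{t,j}e^{-y_j})$, and so
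$$
r_L=1+\mathcal O(e^{y_j-y_i}). \tag{4.1}
$$
There are two cases to examine.

**Isolated emission.** Let $\epsilon=\max(e^{y-y_i},e^{y_j-y})\ll1$. After a boost to $y=0$, the dipole ends lie within an angle $\mathcal O(\epsilon)$ of the beams. The shower variables and measure therefore coincide with $\ell$, $y$, $\phi$ and $dk$, up to a shift in $\bar\eta$ and corrections of order $\epsilon$. The fractions taken from outgoing ends are
$$
\alpha_k\simeq\frac{k_t}{p_{t,i}}\,e^{y-y_i},\qquad\beta_k\simeq\frac{k_t}{p_{t,j}}\,e^{y_j-y}. \tag{4.2}
$$
Both are $\mathcal O(\epsilon)$, so the existing partons are unaffected.

Dipoles that do not span the rapidity $y$ radiate there at an exponentially small rate. The number that do span it is one for quark legs and two for gluon legs, and it is not changed by branchings at distant rapidities. This includes flavour-changing initial-state branchings.

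One also has $\bar\eta\simeq\pm y$ if the dipole spans $y=0$. Otherwise $|\bar\eta|$ is the rapidity distance to the more central end, which is large. So $\Delta K_1$ acts on an isolated emission only in the wide-angle strip.

An isolated soft emission thus has density $\rho^{\rm PS}$. So does an isolated hard-collinear emission, as long as the leg still has its Born flavour and momentum fraction. At order $a$ these are the conditions for NLL accuracy studied in Ref. [2].

**Emission close to one soft parton.** Let the emission be close in rapidity to a soft-collinear parton $j$, with the other end $i$ distant. Then $\alpha_k\to0$ and $r_L\to1$. Any PDF ratio tends to one, and the splitting function of $i$ becomes eikonal. The map reduces to
$$
p_k=q+\beta_k\tilde p_j+k_\perp,\qquad p_j=(1-\beta_k)\tilde p_j,\qquad2\beta_k\,q\cdot\tilde p_j=\kappa_t^2 , \tag{4.3}
$$
where $q=\alpha_k\tilde p_i$ is light-like and along a beam.

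Neither Eq. (4.3) nor the limiting branching probability depends on the energy of $i$, or on whether it is incoming or outgoing. They coincide with the soft limit of the $e^+e^-$ PanGlobal shower. The tree-level double-soft matrix element also depends only on the directions and colour charges of the hard legs [18].

The joint distribution of a soft pair and its parent is therefore the same as in $e^+e^-$ collisions. In particular Eq. (2.7) holds, with the same overhead factor.

### 4.2 From the shower to a Poisson process

Let $E_s$ be the shower event when the evolution has reached $s=\ln\kappa_t/Q$. Let $\Pi_{<s}$ be a Poisson process with density $\rho^{\rm PS}\,\Theta(\ell<s)$. We define
$$
W_s(E)=\mathbb E\,\Theta\big(V(E\cup\Pi_{<s})<v\big),\qquad G(s)=\mathbb E\,W_s(E_s).
$$
In words, $G(s)$ describes a generator that uses the shower above $s$ and independent emissions below it. It interpolates between $\bar B_CG(0)=\Sigma_{\rm P}[\rho^{\rm PS}]$ and $\bar B_CG(-\infty)=\Sigma^{\rm PS}$.

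Lowering $s$ replaces one infinitesimal step of independent emission by one step of the shower. If $dP_s(E\to E')$ is the shower's branching rate, we obtain the exact identity
$$
\begin{aligned}
\ln\frac{\Sigma^{\rm PS}}{\Sigma_{\rm P}[\rho^{\rm PS}]}=\int_{-\infty}^0\frac{ds}{G(s)}\,\mathbb E\Big\{&\int dP_s(E_s\to E')\,\big[W_s(E')-W_s(E_s)\big]\\
&-\int dy\,\frac{d\phi}{2\pi}\,\rho^{\rm PS}(s,y)\,\big[W_s(E_s\cup k)-W_s(E_s)\big]\Big\}.
\end{aligned} \tag{4.4}
$$

For a term in braces to contribute, three conditions must hold:

1. Every existing parton $\tilde k$ has $\tilde\xi\lesssim0$, since otherwise $W_s$ vanishes.
2. The new emission has $\xi\gtrsim0$ and is not strictly collinear to an existing parton, since otherwise it leaves $W_s$ unchanged.
3. The new emission is close in rapidity to an existing parton, or it is hard-collinear and an existing parton has changed the flavour or momentum fraction of its leg. Otherwise the two lines cancel, by Section 4.1.

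Violations of each condition are exponentially suppressed. For two partons on the same leg,
$$
\beta\,(\tilde y-y)=(\tilde\ell-\ell)+\xi-\tilde\xi . \tag{4.5}
$$
The ordering and conditions 1 and 2 bound each of $\tilde\ell-\ell$, $\xi$ and $-\tilde\xi$ from below. If $\tilde y-y$ is of order one, all three must therefore be of order one.

The second alternative in condition 3 leads to the same conclusion. There both partons lie in the hard-collinear strip, so that $\tilde y-y\simeq-(\tilde\ell-\ell)$, and Eq. (4.5) becomes
$$
(1+\beta)(\tilde\ell-\ell)+\xi-\tilde\xi=\mathcal O(1).
$$
This is where $\beta\ge0$ is useful. The vetoed part of the hard-collinear strip is traversed before any allowed emission can alter the leg.

So Eq. (4.4) receives contributions only from two partons that are close to each other and to the boundary. Such a pair costs $a^2$ per unit length of boundary, giving a total of order $a^2L\sim a$.

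The following configurations contribute only at order $a^2$:

- pairs at the wide-angle or hard-collinear end of the boundary, which lack the factor $L$;
- pairs with a third resolved parton nearby, which cost another factor of $a$;
- corrections to the pair density from $\mathcal K$ and from the running of the coupling, which also cost a factor of $a$.

The first item is the reason that no triple-collinear matrix element is needed.

As the result is already of order $a$, the other resolved partons in $E_s$ may be given their NLL distribution, which is the Poisson one. We single out the parton $\tilde k$. The others then combine with $\Pi_{<s}$ into a complete Poisson process, and $W_s/G$ becomes $U$. Thus
$$
\ln\Sigma^{\rm PS}=\ln\Sigma_{\rm P}[\rho^{\rm PS}]+T^{\rm PS}+\mathcal O(a^2), \tag{4.6}
$$
with
$$
\begin{aligned}
T^{\rm PS}=\int d\tilde k\,\rho_0\Big\{&\int dP(\tilde k\to k_1k_2)\big[U(k_1,k_2)-U(\tilde k)\big]\\
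&-\int_{\ell_2<\tilde\ell}dk_2\,\rho_0\big[U(\tilde k,k_2)-U(\tilde k)\big]\Big\},
\end{aligned} \tag{4.7}
$$
where the integrals run over the soft-collinear region.

### 4.3 The pair term

Consider first a single Born dipole. We temporarily restrict $|y_1-y_2|$ to a large finite range, so that the two lines of Eq. (4.7) converge separately.

In the first line we change variables to $k_1,k_2$ and use Eq. (2.7). An overline will denote the average over the shower histories that lead to a given pair. In the second line we symmetrise, and call $k_>$ the parton with the larger $k_t$. This gives
$$
T^{\rm PS}=\frac12\int dk_1dk_2\Big\{(\rho_0^2+\tilde M^2)\big[U(k_1,k_2)-\overline{U(\tilde k)}\big]-\rho_0^2\big[U(k_1,k_2)-U(k_>)\big]\Big\}.
$$
On subtracting $T$ of Eq. (2.9), all dependence on $U(k_1,k_2)$ cancels:
$$
T^{\rm PS}-T=\frac12\int dk_1dk_2\Big\{\tilde M^2\big[U(k_{12})-\overline{U(\tilde k)}\big]+\rho_0^2\big[U(k_>)-\overline{U(\tilde k)}\big]\Big\}. \tag{4.8}
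$$
The restriction on $|y_1-y_2|$ can now be lifted, because $\tilde M^2$ and the recoil both fall exponentially with the separation.

Each term in Eq. (4.8) describes the displacement of a single momentum, from $\tilde k$ to $k_{12}$ or to $k_>$, by some $\delta=(\delta_\ell,\delta_y,\delta_\phi)$. On the plateau, the matrix element and Eq. (4.3) are invariant under common shifts of $\ell$, $y$ and $\phi$. The weight in Eq. (4.8) can therefore be written as $\rho_0\,d\tilde k\times a\,\mu(d\delta)$, with a signed measure $\mu$ that is independent of $\tilde k$. The drifts are its first moments,
$$
\Delta_\ell=\int\mu(d\delta)\,\delta_\ell,\qquad\Delta_y=\int\mu(d\delta)\,\delta_y . \tag{4.9}
$$
They are finite because $\delta$ vanishes as a power in the soft and collinear limits. Eq. (4.9) is the definition in Eq. (4) of Ref. [6], summed over colour channels. By Section 4.1, $\mu$ is the same measure as in $e^+e^-$ collisions.

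We now insert Eq. (2.11). For $U_{\rm loc}$, a shift of $\tilde k$ cancels the displaced term against the undisplaced one. What remains comes from the running of the coupling and from the ends of the boundary, and is $\mathcal O(a^2)$. For the step function, the $\tilde\ell$ integral gives $-(\delta_\ell-\beta_n\delta_y)$. Hence
$$
T^{\rm PS}-T=-4C_c\sum_{n=1,2}(\Delta_\ell-\beta_n\Delta_y)\,J_n,\qquad
J_n=\int_0^{Y_n}dy\;a^2\big|_{\ell=L+\beta_ny}. \tag{4.10}
$$
This has the same form as the $e^+e^-$ result, Eq. (11) of Ref. [6].

For gluon fusion there are two Born dipoles. A pair with one parton from each is generated independently and drops out of Eq. (4.7). Each dipole then gives half of Eq. (4.10), with the same drifts.

The two dipoles together reproduce the exact one- and two-parton soft densities for adjoint legs, since those involve only $C_A$ and $n_f$. The factor $C_F$ enters only through $p_{gq}$, $K_2$, $\mathcal B_g$ and the running of the coupling and PDFs, where we keep its physical value. The result for gluon fusion is thus exact in colour.

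### 4.4 Cancellation of the drifts

It remains to compare $\Sigma_{\rm P}[\rho^{\rm PS}]$ with $\Sigma_{\rm P}[\rho]$. From Eqs. (2.10) and (3.6)–(3.11), the difference $\delta\rho=\rho^{\rm PS}-\rho$ has three relevant parts on each leg:

- On the plateau it equals $-16C_c\beta_0\Delta_\ell\,a^3$, which is $4C_c\Delta_\ell\,\partial_\ell a^2$ to the required order.
- Its integral across the $y>0$ half of the wide-angle strip is $4C_c\Delta_y\,a^2$.
- Its integral across the hard-collinear strip is $2a^2(\mathcal B_c-\mathcal B_c^{\rm res})=-4C_c(\Delta_\ell+\Delta_y)\,a^2$.

All PDF dependence has cancelled at this stage. The vetoed region is $0<y<Y_n$, $L+\beta_ny<\ell<-y$. With $I(\ell_1,\ell_2)=\int_{\ell_1}^{\ell_2}d\ell\,a^2$, the three parts give, in order,
$$
\int_{\xi>0}dk\,\delta\rho=4C_c\sum_n\Big\{\Delta_\ell\big[I(-Y_n,0)-J_n\big]+\Delta_y\,I(L,0)-(\Delta_\ell+\Delta_y)\,I(-Y_n,0)\Big\}.
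$$
Using $I(L,0)-I(-Y_n,0)=\beta_nJ_n$ and Eq. (2.12), we find
$$
\ln\frac{\Sigma_{\rm P}[\rho^{\rm PS}]}{\Sigma_{\rm P}[\rho]}=4C_c\sum_n(\Delta_\ell-\beta_n\Delta_y)\,J_n+\mathcal O(a^2). \tag{4.11}
$$
This is the opposite of Eq. (4.10). Together with Eqs. (2.9) and (4.6), it establishes Eq. (2.3) for every observable of the class defined in Section 2.

The choice in Eq. (3.9) is also necessary, given the soft terms. By Eq. (2.12), using another function $\mathcal B_c'$ would add to $\ln\Sigma^{\rm PS}$ the NNLL term
$$
-2\sum_n\int_{-Y_n}^0d\ell\;a^2\,(\mathcal B'_{c_n}-\mathcal B_{c_n}).
$$
For $\mathcal B'_c$ chosen in the same way on both legs, this vanishes for all $v$ and Born points only if $\mathcal B_c'=\mathcal B_c$. In particular, no PDF-independent constant can take its place.

### 4.5 Deep-inelastic scattering

For DIS we work in the Breit frame. We apply Algorithm 1 with the DIS map [3] and the DIS counterterms of Ref. [1]. On the outgoing leg, $k_t$ and $y$ are measured relative to the quark.

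The resummation again has the form of Eq. (2.9) [17]. The plateau density is common to incoming and outgoing legs [15, 23], and each hard-collinear strip is fixed by the collinear limit of its own leg. Both legs have energy $Q/2$, as they do in the Drell–Yan and $e^+e^-$ Born frames. The incoming leg therefore has the $\mathcal B_q^{\rm res}$ of Eq. (3.6), and the outgoing leg has the $e^+e^-$ value.

For the outgoing leg we rely on Ref. [6]. Its Eqs. (6) and (7), with the resummation constant quoted just after them, read in our normalisation
$$
\mathcal B_q-\mathcal B_q^{\rm res}=-2C_F(\Delta_\ell+\Delta_y).
$$
So $\delta\rho$ has the same three parts on both legs.

The local step of the DIS map is still Eq. (2.4). It is followed by a Lorentz transformation that preserves the incoming direction. For the configurations of Section 4.1, this reduces to $\vec p_t\to\vec p_t-z_p\,\vec q_\perp$, where $\vec q_\perp$ is the transverse imbalance and $z_p$ is a parton's light-cone fraction along the current direction.

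That transformation preserves $z_p$ and the relative transverse momenta within the current jet. Its effect on partons in the remnant hemisphere is power suppressed. Sections 4.1–4.4 therefore apply unchanged, and Eq. (2.3) holds for DIS.

## 5 Analytic tests

We have fixed the initial-state term using a single observable with $\beta=0$. In this section we compare the resulting predictions with known results for other observables. These comparisons test Eqs. (2.9), (2.10) and (3.6). They are insensitive to the drifts, which cancel in Section 4.4.

### 5.1 Jet veto

For a veto on jets above $vQ$, the Poisson average gives Eq. (3.1) at $k_t=vQ$. It is multiplied by a correction from two independent emissions that fall into the same jet. The term $T$ accounts for a correlated pair that is split between two jets. These are the clustering and correlated corrections of Ref. [12], whose NNLL formula we recover.

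### 5.2 Beam thrust

A sharper test is beam thrust, $V=\sum_ik_{t,i}e^{-|y_i|}/Q$. It has $\beta=1$, and so it probes the wide-angle and hard-collinear strips at different scales.

We consider the Laplace transform $\tilde\Sigma=\int d\sigma\,\exp(-Ve^{-\gamma_E}/\tau)$, for which $U(k)$ has all the properties used above. We set $t=\ln q^2/Q^2$, $t_B=\ln\tau$ and $t_S=2\ln\tau$. The couplings at $t=0$, $t_B$ and $t_S$ are $a_H$, $a_B$ and $a_S$. There are four contributions to $\ln\tilde\Sigma$.

**Sharp veto.** Take a step-function veto at $L=\ln\tau$ and a sharp hard-collinear edge. Emissions above $t_B$ then give Eq. (3.1) at $k_t=Q\sqrt\tau$. Those below it add $-\int_{t_S}^{t_B}dt\,(t-t_S)A$.

**Shape of the edge.** With $w=\ell+y=\ln[(1-z)/z]$, an emission is vetoed if $t>t_B+w$. This adds, for each leg,
$$
a_B\int dw\,w\,\big[\omega-2C_c\Theta(w<0)\big]=a_B\langle\mathcal D\rangle,\qquad
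\mathcal D(z)=p(z)\ln\frac{1-z}{z}, \tag{5.1}
$$
where $\ln(1-z)/(1-z)$ is understood as a plus distribution.

**Smearing of the veto.** The Laplace weight is a step function whose position in $L$ has mean $\ln\tau$ and variance $\zeta_2$. The second $L$-derivative of $\int_{\xi>0}dk\,\rho$ is $4C_c(2a_S-a_B)$. The smearing therefore adds $2C_c\zeta_2(a_B-2a_S)$.

**Pair term.** A pair contributes $m_te^{-|y|}/Q$ to $V$, where $m_t$ is its transverse mass. The mean of $\ln(m_t/k_t)$ over correlated pairs is $-a\beta_0\zeta_2/2$, cf. Eq. (7) of Ref. [6]. The argument that led to Eq. (4.10) gives $T=2C_c\zeta_2(a_S-a_B)$.

Adding the four contributions, we obtain
$$
\begin{aligned}
\tilde\Sigma={}&\sigma_0H\,(1-2C_c\zeta_2a_S)\prod_n\big[f+a_B(\mathsf C^{(1)}+\mathcal D)\otimes f\big]_{c_n}(x_n,Q\sqrt\tau)\\
&\times\exp\Big[-\int_{t_B}^0dt\,(B-tA)-\int_{t_S}^{t_B}dt\,(t-t_S)A\Big].
\end{aligned} \tag{5.2}
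$$

The effective-theory result [24], in Laplace space and at its canonical scales, has the same structure. Its one-loop beam function is exactly the bracket in Eq. (5.2). Its hard and soft constants are $H(1+C_c\zeta_2a_H)$ and $1-3C_c\zeta_2a_S$, and its exponent is
$$
-\int_{t_B}^0dt\,\big[-t\,\Gamma-2a\gamma_c^{(0)}+a^2G_H\big]-\int_{t_S}^{t_B}dt\,\big[(t-t_S)\Gamma+a^2G_S\big]. \tag{5.3}
$$
Here $\Gamma$ is the cusp anomalous dimension, and $G_H$ and $G_S$ are the two-loop hard and soft anomalous dimensions.

Two steps bring Eq. (5.2) into this form. Firstly, the constants differ by $C_c\zeta_2(a_S-a_H)=C_c\beta_0\zeta_2\int_{t_S}^0dt\,a^2$. Secondly, $A-\Gamma=\frac12C_c\beta_0d_2\,a^3=-\frac14C_cd_2\,da^2/dt$, with $d_2$ given in Appendix A, and this can be integrated by parts. We then predict
$$
G_S=C_c\Big(\frac{d_2}4-\beta_0\zeta_2\Big),\qquad G_H=-2\gamma_c^{(1)}-G_S . \tag{5.4}
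$$
Explicitly,
$$
\begin{aligned}
G_S&=C_cC_A\Big(\frac{202}{27}-\frac{11}6\zeta_2-7\zeta_3\Big)-C_cT_Rn_f\Big(\frac{56}{27}-\frac23\zeta_2\Big),\\
G_H^q&=C_F^2\Big(-\frac34+6\zeta_2-12\zeta_3\Big)+C_FC_A\Big(-\frac{961}{108}-\frac{11}2\zeta_2+13\zeta_3\Big)+C_FT_Rn_f\Big(\frac{65}{27}+2\zeta_2\Big),\\
G_H^g&=C_A^2\Big(-\frac{346}{27}+\frac{11}6\zeta_2+\zeta_3\Big)+C_AT_Rn_f\Big(\frac{128}{27}-\frac23\zeta_2\Big)+2C_FT_Rn_f .
\end{aligned} \tag{5.5}
$$
These agree with the known values in every colour structure. The $G_H^{q,g}$ are one half of the coefficients $\gamma_1^{q,g}$ of Ref. [25], and $G_S$ is the two-loop soft anomalous dimension of Ref. [24] in our normalisation. No parameter was available to adjust in this comparison.

## 6 Conclusions

In this article we have constructed a shower for colour-singlet production and DIS that is positive-definite, NLO accurate, and NNLL accurate for global event shapes. Relative to Ref. [1], the gain is control of the complete tower $\alpha_s^nL^{n-1}$ in $\ln\Sigma$. Relative to the NNLL showers of Refs. [6, 7], it is the inclusion of incoming hadrons.

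The construction needs one new function per flavour, Eq. (3.9), which is built from known kernels and from the existing $e^+e^-$ drifts. It requires no new kinematic map and no spacelike triple-collinear calculation. The ESME Born weights are also unchanged, provided that the same correction multiplies the real term and the counterterm.

The result has several limitations. We have treated only transverse-momentum ordering and processes with two coloured legs. For quark legs the accuracy is leading colour, a restriction inherited from the double-soft correction. The hard-collinear term is correct only after integration over $z$, so we make no claim for observables that resolve a triple-collinear splitting. Finally, the algorithm has not been implemented. Numerical tests in the limit $\alpha_s\to0$, for instance against the Lund-tree resummations of Ref. [17], would provide an independent check of Section 4 and are the natural next step.

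## A Perturbative coefficients

All expansions are in $a=\alpha_s/2\pi$, with $T_R=1/2$. The soft coefficients are [15, 22]
$$
\beta_0=\frac{11C_A-4T_Rn_f}6,\qquad
K_1=C_A\Big(\frac{67}{18}-\zeta_2\Big)-\frac{10}9T_Rn_f,
$$
$$
K_2=K_2^{\rm cusp}+\frac{\beta_0d_2}4,\qquad
d_2=C_A\Big(\frac{808}{27}-28\zeta_3\Big)-\frac{224}{27}T_Rn_f,
$$
$$
\begin{aligned}
K_2^{\rm cusp}={}&C_A^2\Big(\frac{245}{24}-\frac{67}9\zeta_2+\frac{11}6\zeta_3+\frac{11}5\zeta_2^2\Big)+C_Fn_f\Big(2\zeta_3-\frac{55}{24}\Big)\\
&+C_An_f\Big(\frac{10}9\zeta_2-\frac73\zeta_3-\frac{209}{108}\Big)-\frac{n_f^2}{27}.
\end{aligned}
$$
The cusp anomalous dimension is $\Gamma=2C_ca\,(1+aK_1+a^2K_2^{\rm cusp})$.

The endpoint terms in Eq. (2.1) are $\gamma_q^{(0)}=\frac32C_F$, $\gamma_g^{(0)}=\beta_0$ and
$$
\begin{aligned}
\gamma_q^{(1)}&=C_F^2\Big(\frac38-3\zeta_2+6\zeta_3\Big)+C_FC_A\Big(\frac{17}{24}+\frac{11}3\zeta_2-3\zeta_3\Big)-C_FT_Rn_f\Big(\frac16+\frac43\zeta_2\Big),\\
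\gamma_g^{(1)}&=C_A^2\Big(\frac83+3\zeta_3\Big)-C_FT_Rn_f-\frac43C_AT_Rn_f .
\end{aligned}
$$
The hard-scheme coefficient functions are [21]
$$
\mathsf C^{(1)}_{qq}=C_F(1-z),\qquad\mathsf C^{(1)}_{qg}=2T_Rz(1-z),\qquad\mathsf C^{(1)}_{gq}=C_Fz,\qquad\mathsf C^{(1)}_{gg}=0 .
$$

## References

[1] M. van Beekveld et al., *Logarithmically-accurate and positive-definite NLO shower matching*, JHEP 10 (2025) 038, arXiv:2504.05377.

[2] M. van Beekveld et al., *PanScales parton showers for hadron collisions: formulation and fixed-order studies*, arXiv:2205.02237; *PanScales showers for hadron collisions: all-order validation*, arXiv:2207.09467.

[3] M. van Beekveld and S. Ferrario Ravasio, *Next-to-leading-logarithmic PanScales showers for deep inelastic scattering and vector boson fusion*, arXiv:2305.08645.

[4] S. Höche, F. Krauss and D. Reichelt, arXiv:2404.14360; see also *The Apollo parton shower for hadron collisions*, arXiv:2612.37205.

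[5] S. Ferrario Ravasio et al., *Parton showering with higher-logarithmic accuracy for soft emissions*, Phys. Rev. Lett. 131 (2023) 161906, arXiv:2307.11142.

[6] M. van Beekveld et al., *A new standard for the logarithmic accuracy of parton showers*, arXiv:2406.02661.

[7] M. van Beekveld et al., *Higher logarithmic accuracy with disordered parton showers*, arXiv:2611.38143.

[8] S. Alioli, C. W. Bauer, C. Berggren, F. J. Tackmann and J. R. Walsh, arXiv:1508.01475.

[9] A. Ben Mahmoud, F. Hautmann and A. Lelek, *Parton branching TMD calculations with next-to-next-to-leading-logarithmic accuracy*, arXiv:2611.40121.

[10] S. Höche, F. Krauss and S. Prestel, arXiv:1705.00982.

[11] M. Dasgupta and B. K. El-Menoufi, arXiv:2109.07496; M. van Beekveld et al., arXiv:2307.15734.

[12] A. Banfi, P. F. Monni, G. P. Salam and G. Zanderighi, *Higgs and Z-boson production with a jet veto*, arXiv:1206.4998.

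[13] K. Hamilton, P. Nason, C. Oleari and G. Zanderighi, arXiv:1212.4504; P. F. Monni et al., arXiv:1908.06987.

[14] A. Banfi, G. P. Salam and G. Zanderighi, *Principles of general final-state resummation and automated implementation*, hep-ph/0407286.

[15] A. Banfi, H. McAslan, P. F. Monni and G. Zanderighi, arXiv:1412.2126; A. Banfi, B. K. El-Menoufi and P. F. Monni, arXiv:1807.11487.

[16] G. Curci, W. Furmanski and R. Petronzio, Nucl. Phys. B 175 (1980) 27; W. Furmanski and R. Petronzio, Phys. Lett. B 97 (1980) 437.

[17] M. van Beekveld et al., *A new suite of Lund-tree observables to resolve jets*, arXiv:2511.16723.

[18] S. Catani and M. Grazzini, hep-ph/9908523.

[19] W. Bizoń, P. F. Monni, E. Re, L. Rottoli and P. Torrielli, arXiv:1705.09127.

[20] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017).

[21] S. Catani, L. Cieri, D. de Florian, G. Ferrera and M. Grazzini, arXiv:1311.1654.

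[22] T. Becher and M. Neubert, arXiv:1007.4005.

[23] S. Catani, D. de Florian and M. Grazzini, arXiv:1904.10365.

[24] I. W. Stewart, F. J. Tackmann and W. J. Waalewijn, arXiv:0910.0467, arXiv:1002.2213 and arXiv:1005.4060; C. F. Berger et al., arXiv:1012.4480.

[25] T. Becher and M. Neubert, arXiv:0903.1126.
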